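\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\title{Dyck paths and Weingarten matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\W{\mathbf{W}}
\newcommand\G{\mathbf{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\newcommand\Cat{\mathrm{Cat}}
\newcommand\ket[1]{\left|#1\right\rangle}
\newcommand\bra[1]{\left\langle#1\right|}
\begin{document}
\begin{abstract}
We give a finite, cancellation-free formula for each entry of a Weingarten matrix of the orthogonal or unitary group, valid in every degree and every dimension. For the orthogonal, unitary and symplectic groups, we deduce two-sided estimates and leading asymptotics of all entries, throughout the range where the Gram matrix is invertible.
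\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Haar integrals of polynomials of degree $2n$ over $U(\tau)$ or $O(\tau)$ are linear combinations of the entries of a Weingarten matrix. Its spectral decomposition was found by Collins, \'Sniady and Matsumoto \cite{C,CS,CM09}, and Zinn-Justin \cite{ZJ} derived the orthogonal case from Jucys--Murphy elements. For $O(\tau)$ it reads
\begin{equation}\label{spectral}
\sum_{\lambda\vdash n,\ c_\lambda\ne0}c_\lambda^{-1}P_{2\lambda},\qquad c_\lambda=\prod_{(i,j)\in\lambda}(\tau+2j-1-i),
\end{equation}
where $P_{2\lambda}$ is a central idempotent of $\C[\mathcal S_{2n}]$, acting on pairings of $2n$ points. An entry of \eqref{spectral} is a sum of characters, in which cancellations hide both the sign and the size. The expansions in $1/\tau$ of \cite{MN,M11,CM17} are infinite, and for $O(\tau)$ they alternate and converge only if $\tau>2n-2$. For $\tau<n$, the recent approach of \cite{CM26} gives a recursive algorithm for $U(\tau)$.

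We show that \eqref{spectral} can be replaced, for all $n$ and $\tau$, by the following matrix. If the pairings $\pi,\pi'$ form $\ell$ loops, then
\begin{equation}\label{main}
\W_{\pi,\pi'}=(-1)^{n-\ell}\sum\ \prod_{k=1}^{2n}\frac1{k+h_k(\tau-h_k)}.
\end{equation}
The sum is over the orderings of the $2n$ points in which each point comes either before both of its partners or after both. Here $h_k$ counts the pairs of $\pi$ with exactly one end among the first $k$ points, and orderings with some $h_k>\tau$ are omitted. Every term of the sum is positive. This is Proposition~\ref{oprop}. Propositions~\ref{uprop} and~\ref{jprop} are its unitary and Jack analogues.

We then determine the size of the entries. To our knowledge the best uniform bounds so far are those of Nissim \cite{N}, who proved a conjecture of \cite{CM17}. They require $n\le c\tau^{2/3}$. For $U(\tau)$ he also obtained a logarithmic bound for $n\le c\tau^{4/5}$, treated permutations of bounded length for $n=o(\tau)$, and asked for a logarithmic bound in the whole regime $n=o(\tau)$. Propositions~\ref{order} and~\ref{leading} cover every entry for every $n\le\tau$, for all three classical groups. They answer this question, and exhibit a phase transition.

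\subsection{Weingarten matrix as a generalized inverse}
Let $\Pi$ be the orthogonal projector onto the invariants of a unitary representation. Let the vectors $u_\pi$ span these invariants, with Gram matrix $\G$. We call a symmetric matrix $\W$ \emph{a Weingarten matrix} if
\[
\Pi=\sum_{\pi,\pi'}\ket{u_\pi}\W_{\pi,\pi'}\bra{u_{\pi'}},
\]
or equivalently if $\G\W\G=\G$. Any such matrix computes all the Haar integrals. In our examples $\pi$ is a pairing of tensor factors, $u_\pi$ is the corresponding product of Kronecker deltas, and $\G$ is invertible exactly when $\tau\ge n$. In that range $\W=\G^{-1}$. Outside it there is a choice, and \eqref{spectral} is the pseudo-inverse. The pseudo-inverse does not keep the signs $(-1)^{n-\ell}$: at $\tau=1$ all its entries are positive. Our choice is therefore different, but the pseudo-inverse is recovered from it as $\W\G\W$.

\subsection{Dyck paths and the exterior algebra}
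A Dyck path is a sequence $D=(h_0,\dots,h_{2n})$ of nonnegative integers with $h_0=h_{2n}=0$ and steps $d_k=h_k-h_{k-1}=\pm1$. Among its first $k$ steps, $b_k=(k-h_k)/2$ go down. A pairing $\pi$ of $\{1,\dots,2n\}$ has a path $D(\pi)$, whose $k$th step goes up when $\pi(k)>k$. Two pairings have \emph{type} $\mu=(\mu_1\ge\dots\ge\mu_\ell)\vdash n$ if together they form loops of lengths $2\mu_1,\dots,2\mu_\ell$.

On the exterior algebra $\bigoplus_h\Lambda^h$ of $\C^\tau$, let $\psi_i^+$ be multiplication by the $i$th basis vector, and let $\psi_i^-$ be its adjoint. Wick's formula states that
\begin{equation}\label{wick}
\langle1,\psi_{i_1}^{-d_1}\cdots\psi_{i_{2n}}^{-d_{2n}}1\rangle=\sum_{\pi:\,D(\pi)=D}\mathrm{sgn}(\pi)\prod_{k<\pi(k)}\delta_{i_k,i_{\pi(k)}},
\end{equation}
where $\mathrm{sgn}(\pi)$ is the Pfaffian sign. Pairings with a given path are bijections from up steps to down steps, and the ratio of two Pfaffian signs is the relative sign of these bijections. Hence
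\begin{equation}\label{sign}
\mathrm{sgn}(\pi)\,\mathrm{sgn}(\pi')=(-1)^{n-\ell}\qquad\text{if }D(\pi)=D(\pi').
\end{equation}

Let $\Gamma_\mu$ be a disjoint union of cycles of lengths $2\mu_i$, with vertices coloured alternately white and black. An ordering of its vertices is \emph{admissible} if each white vertex precedes its neighbours. Reading white as up and black as down then gives a Dyck path. Let $N_\mu(D)$ be the number of admissible orderings with path $D$. If the edges are labelled alternately $\pi$ and $\pi'$, the automorphism group of $\Gamma_\mu$ is the centralizer of a permutation of cycle type $\mu$, of order $z_\mu$. Thus
\begin{equation}\label{count}
\#\{(\pi,\pi')\text{ of type }\mu:\ D(\pi)=D(\pi')=D\}=N_\mu(D)/z_\mu.
\end{equation}
Finally, for $\alpha>0$, define
\begin{equation}\label{defw}
w_\alpha(\mu)=\alpha^\ell\sum_{D:\ \max h_k\le\tau}\frac{N_\mu(D)}{r_1\cdots r_{2n}},\qquad r_k=\alpha b_k+h_k(\tau+1-h_k).
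\end{equation}
All the $r_k$ in this sum are positive.

{\em Example:} for $\mu=(3)$ only $(0,1,2,3,2,1,0)$ and $(0,1,2,1,2,1,0)$ contribute, with $N_\mu=36$ and $12$. For $\tau\ge3$ this gives
\[
w_2(3)=\frac1{\tau^2(\tau-1)(\tau+4)}\Big(\frac1{\tau-2}+\frac1{\tau+2}\Big)=\frac2{\tau(\tau-1)(\tau-2)(\tau+2)(\tau+4)}.
\]
For $\tau=2$ the first term is simply dropped.

\section{Weingarten matrix for the unitary group}
We start with $U(\tau)$, acting on $n$ ``black'' factors $\C^\tau$ and $n$ ``white'' factors $(\C^\tau)^*$. The invariants $u_\sigma$, $\sigma\in\mathcal S_n$, pair white factors with black ones.

The idea is to absorb the factors one at a time into an exterior power. For a set $I$ of factors, let $V_I$ be their tensor product, and let $\Pi_{I,h}$ be the projector onto the invariants of $V_I\otimes\Lambda^h$. For $v\in I$ define
\[
T_v^\pm=\sum_i\bra{i}_v\otimes\psi_i^\pm:\quad V_I\otimes\Lambda^h\longrightarrow V_{I\setminus v}\otimes\Lambda^{h\pm1}.
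\]
Writing $E_{ij}^v$ for the matrix units of the factor $v$, the anticommutation relations give
\begin{equation}\label{car}
\begin{gathered}
\sum_{i,j}E^v_{ij}\,\psi_j^+\psi_i^-=1-(T_v^+)^*T_v^+,\qquad\sum_{i,j}E^v_{ji}\,\psi_j^+\psi_i^-=(T_v^-)^*T_v^-,\\
\sum_{i,j}\psi_j^+\psi_i^-\psi_i^+\psi_j^-=h(\tau+1-h),\qquad\sum_{i,j}\psi_j^+\psi_i^-\psi_j^+\psi_i^-=h.
\end{gathered}
\end{equation}
Put $T_v=T_v^+$ for black $v$ and $T_v=T_v^-$ for white $v$. These maps are equivariant.

The generator $E_{ij}$ of $\mathfrak{gl}_\tau$ acts on $V_I\otimes\Lambda^h$ by $\sum_{\rm black}E^v_{ij}-\sum_{\rm white}E^v_{ji}+\psi_i^+\psi_j^-$, and kills the invariants. Multiply it on the left by $\psi_j^+\psi_i^-$ and sum over $i,j$. By \eqref{car}, the operator $\sum_vT_v^*T_v$ acts on the invariants as the scalar $b+h(\tau+1-h)$, where $b$ is the number of black factors in $I$. Equivariant maps commute with averaging over the group, so
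\begin{equation}\label{urec}
\big(b+h(\tau+1-h)\big)\,\Pi_{I,h}=\sum_{v\in I}T_v^*\,\Pi_{I\setminus v,h\pm1}\,T_v.
\end{equation}

\begin{prop}\label{uprop}
For all positive integers $n$ and $\tau$, the matrix $\W_{\sigma,\sigma'}=(-1)^{n-\ell}w_1(\mu)$, where $\mu$ is the cycle type of $\sigma^{-1}\sigma'$, is a Weingarten matrix of $U(\tau)$.
\end{prop}
\begin{proof}
Iterate \eqref{urec}, starting from all the factors and $h=0$. Call the successively removed factors $v_{2n},\dots,v_1$. When $v_1,\dots,v_k$ remain, the exterior degree $h_k$ is the number of white ones minus the number of black ones. A term vanishes unless all $h_k$ lie in $[0,\tau]$. Therefore $\Pi$ is the sum over the remaining orderings of $\phi^*\phi/(r_1\cdots r_{2n})$, where $\alpha=1$ and $\phi$ is the linear form $T_{v_1}\cdots T_{v_{2n}}$.

By \eqref{wick}, $\phi$ is the signed sum of the $\bra{u_\sigma}$ for which each white factor precedes its partner. So $\ket{u_\sigma}\bra{u_{\sigma'}}$ occurs precisely for the admissible orderings of the graph $\sigma\cup\sigma'\simeq\Gamma_\mu$, and always with the sign \eqref{sign}.
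\end{proof}

\section{Weingarten matrix for the orthogonal group}
Now let $O(\tau)$ act on $(\C^\tau)^{\otimes2n}$. The invariants $u_\pi$ are indexed by all pairings, and $\G_{\pi,\pi'}=\tau^\ell$. We keep the notation $\Pi_{I,h}$ for the new group. Both $T_v^+$ and $T_v^-$ are now equivariant.

\begin{lemma}
If $|I|=k$, then
\begin{equation}\label{orec}
\big(k+h(\tau-h)\big)\,\Pi_{I,h}=\sum_{v\in I}\sum_\pm(T_v^\pm)^*\,\Pi_{I\setminus v,h\pm1}\,T_v^\pm.
\end{equation}
\end{lemma}
\begin{proof}
The invariants are killed by $\sum_v(E^v_{ij}-E^v_{ji})+\psi_i^+\psi_j^--\psi_j^+\psi_i^-$. Multiply on the left by $\psi_j^+\psi_i^-$ and sum over $i,j$. By \eqref{car} the result is $k+h(\tau-h)-\sum_{v,\pm}(T_v^\pm)^*T_v^\pm$. We conclude by equivariance, as for \eqref{urec}.
\end{proof}

Since $k+h_k(\tau-h_k)=2b_k+h_k(\tau+1-h_k)$, we arrive at formula \eqref{main}:

\begin{prop}\label{oprop}
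For all positive integers $n$ and $\tau$, the matrix $\W_{\pi,\pi'}=(-1)^{n-\ell}w_2(\mu)$, where $\mu$ is the type of $(\pi,\pi')$, is a Weingarten matrix of $O(\tau)$. The matrix \eqref{spectral} equals $\W$ if $\tau\ge n$, and equals $\W\G\W$ in general.
\end{prop}
\begin{proof}
Iterate \eqref{orec}. For $h>0$ the diagonal sign matrices fix no nonzero vector of $\Lambda^h$, so the iteration must end at $h_0=0$. We obtain a sum over orderings and over Dyck paths of height at most $\tau$. By \eqref{wick} and \eqref{sign}, a term contributes $(-1)^{n-\ell}/(r_1\cdots r_{2n})$ to the coefficient of $\ket{u_\pi}\bra{u_{\pi'}}$ exactly when $\pi$ and $\pi'$, read in that ordering, both have that path. Such a term amounts to one of the $2^\ell$ alternating colourings of $\pi\cup\pi'$, together with an admissible ordering. This proves the first claim.

The matrix $\W$ commutes with $\mathcal S_{2n}$, which acts on pairings without multiplicities. So it is a combination of the $P_{2\lambda}$. Since $\G=\sum c_\lambda P_{2\lambda}$ \cite{CM09,ZJ} and $\G\W\G=\G$, its coefficient is $c_\lambda^{-1}$ whenever $c_\lambda\ne0$.
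\end{proof}

In particular every entry of \eqref{spectral} is nonzero, with sign $(-1)^{n-\ell}$, as soon as $\tau\ge n$. The recursion \eqref{orec} holds for $SO(\tau)$ too, the only change being that it may also end at $h_0=\tau$.

\section{Weingarten matrix for the symplectic group}
We reach the symplectic group through a general $\alpha$. Let $J_\lambda$ be the Jack polynomials with parameter $\alpha$, let $j_\lambda$ be their squared norms \cite[VI.10]{Mac}, and let $p_\mu$ be the power sums. The recursion in the next proof is the one underlying Dunkl's intertwining operator, see \cite{DX,MY}.

\begin{prop}\label{jprop}
For real $\alpha>0$ and $\tau\ge n$,
\begin{equation}\label{jack}
\sum_{\lambda\vdash n}\frac{J_\lambda}{j_\lambda\prod_{(i,j)\in\lambda}(\tau+\alpha(j-1)-i+1)}=\sum_{\mu\vdash n}(-1)^{n-\ell}w_\alpha(\mu)\frac{p_\mu}{\alpha^\ell z_\mu}.
\end{equation}
\end{prop}
\begin{proof}
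Both sides are rational in $\tau$, so we may assume that $\nu=(\tau-n+1)/\alpha-1/2$ is positive. Consider the root system $B_n$, with multiplicity $\nu$ on $\pm e_i$ and $1/\alpha$ on $\pm e_i\pm e_j$. Let $E_k(x,y)$ be the part of degree $k$ in $x$ of its Dunkl kernel $E$. Recall from \cite{DX} that $E_0=1$, that $E(sx,y)=E(x,sy)$ for each reflection $s$, and that the $i$th Dunkl operator in $x$ multiplies $E$ by $y_i$. The average of $E$ over $y\in\{\pm1\}^n$ is the Jack series ${}_0F_1(\tau/\alpha;x^2/4)$; see \cite{BF} or \cite[\S1]{RV}. Its part of degree $2n$ is $(\alpha/2)^{2n}$ times the left side of \eqref{jack}, evaluated at $x^2=(x_1^2,\dots,x_n^2)$.

Multiplying the $i$th eigenvalue equation by $x_i$ and summing gives
\[
(k+\Omega)E_k=\Big(\sum_ix_iy_i\Big)E_{k-1},
\]
where $\Omega$ is the sum of the $1-s$, weighted by the multiplicities and acting on $y$. Restrict $y$ to $\{\pm1\}^n$. The monomial $\prod_{i\in I}y_i$ with $|I|=h$ is an eigenvector of $k+\Omega$, with eigenvalue
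\[
k+2\nu h+\frac2\alpha h(n-h)=\frac2\alpha\Big(\alpha\frac{k-h}2+h(\tau+1-h)\Big).
\]
Multiplication by $y_i$ adds $i$ to $I$ or removes it. Hence the average of $E_{2n}$ is the sum of $(\alpha/2)^{2n}\prod_kx_{i_k}/r_k$ over the walks $\emptyset=I_0,I_1,\dots,I_{2n}=\emptyset$, where step $k$ changes the element $i_k$ and $h_k=|I_k|$.

For a given path $D$, the left side of \eqref{wick}, taken in the exterior algebra of $\C^n$, is $\pm1$ if $(i_k)$ defines such a walk and $0$ otherwise. Squaring it and using \eqref{sign} and \eqref{count}, we see that the sum of $\prod_kx_{i_k}$ over the walks with path $D$ is $\sum_\mu(-1)^{n-\ell}N_\mu(D)p_\mu(x^2)/z_\mu$.
\end{proof}

Up to signs, the Weingarten matrix of $Sp(\tau)\subset U(2\tau)$ is the orthogonal one evaluated at $-2\tau$ \cite{CS,CM17}. Apply to \eqref{jack} the substitution $p_r\mapsto(-1)^{r-1}\alpha p_r$, which sends $J_\lambda^{(\alpha)}$ to $\alpha^nJ_{\lambda'}^{(1/\alpha)}$, and use $j_\lambda^{(\alpha)}=\alpha^{2n}j_{\lambda'}^{(1/\alpha)}$. At $\alpha=2$ this shows that for $\tau\ge n$ the symplectic entries are $\pm2^{\ell-2n}w_{1/2}(\mu)$.

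\section{Size of the entries}
From now on $\alpha>0$ is fixed and $\tau\ge n$ is real. The positive constants $c,C$, and those implicit in $O$ and $\asymp$, depend only on $\alpha$. We study the ratio of an entry to its leading term at large $\tau$,
\[
R(\mu)=\frac{\tau^{2n-\ell}\,w_\alpha(\mu)}{\prod_i\Cat_{\mu_i-1}},
\]
where $\Cat_m$ is the Catalan number. Set
\begin{gather*}
n_j=\mu_1+\dots+\mu_j,\qquad\eps_j=\frac{\mu_j^{3/2}}\tau,\qquad\kappa_m=\frac{4^{m-1}}{\Cat_{m-1}}-2m+1=O(m^{3/2}),\\
\Delta(\mu)=\log R(\mu)-\frac{1-\alpha}\tau\sum_i\kappa_{\mu_i},\qquad\Phi(m)=-\sum_{0\le k<m}\log\Big(1-\frac{k^2}{\tau^2}\Big),\\
q_{jk}=\frac{2\alpha\mu_j\mu_k(2\mu_j-1)(2\mu_k-1)}{(\mu_j+\mu_k)\tau^2}\asymp\frac{\mu_j\mu_k^2}{\tau^2}=\eps_j^{2/3}\eps_k^{4/3}\qquad(j<k).
\end{gather*}
For fixed $\mu$, the term subtracted in $\Delta$ is the known $1/\tau$ correction, conjectured by Matsumoto and proved by F\'eray \cite{M11,F}. We shall use Collins' formula for a full cycle \cite{C}, which says that $R((m))=e^{\Phi(m)}$ when $\alpha=1$. Note that $\Phi(m)\asymp m^3/\tau^2$ for $2\le m\le\tau$, and that $\sum_{i\le j}\eps_i\le n_j^{3/2}/\tau$.

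\subsection{Random Dyck paths}
In \eqref{defw} write $1/r_k=\int_0^\infty e^{-r_kg_k}dg_k$, and put the $k$th vertex at position $g_k+\dots+g_{2n}$. Then
\begin{equation}\label{integral}
w_\alpha(\mu)=\alpha^\ell\int\exp\Big(-\alpha\sum_{v\text{ black}}x_v-\int_0^\infty F(\tau+1-F)\Big)\,dx.
\end{equation}
The outer integral is over all positions $x_v>0$ of the vertices of $\Gamma_\mu$ such that each white vertex lies above its neighbours. The function $F(y)$ counts the white vertices above $y$ minus the black ones. It is a sum $H_1+\dots+H_\ell$ of nonnegative contributions of the cycles. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mathbb R_+)$.

Consider one cycle of length $2m$, with function $H$, and put $\eps=m^{3/2}/\tau$. We have
\[
N_{(m)}(D)=m\,h_1h_2\cdots h_{2m-1}.
\]
Indeed, build the two pairings in \eqref{count} from left to right. Before a down step from height $h$ there are $h$ open strands. Except at the last step, we must join the $\pi$-end of one strand to the $\pi'$-end of another, in $h(h-1)$ ways. Matching up steps with down steps gives the product.

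It follows that the measure $\exp(-\alpha m\min x-\tau\int H)\,dx$ on the positions of this cycle has mass $\Cat_{m-1}/(\alpha\tau^{2m-1})$. Normalize it to a probability. Then $(h_k-1)_{0<k<2m}$ is a \emph{uniform} Dyck path, $g_k=\xi_k/(\tau h_k)$ for $k<2m$, and $\min x=\xi_{2m}/(\alpha m)$, where the $\xi_k$ are independent standard exponential variables. We call the configuration up to translation its \emph{shape}. Put
\begin{gather*}
a=\int H,\qquad L=\max H,\qquad B=\max x-\min x,\qquad U=\sum_{v\text{ black}}(x_v-\min x),\\
S=\|H\|^2-a-\alpha U=\frac1\tau\sum_{0<k<2m}\xi_k\Big(h_k-1-\alpha\frac{b_k}{h_k}\Big).
\end{gather*}
With independent cycles, \eqref{integral} becomes
\begin{equation}\label{RY}
R(\mu)=\E e^Y,\qquad Y=\sum_jS_j+2\sum_{j<k}\langle H_j,H_k\rangle.
\end{equation}
This resembles the formula of Gorin and Shkolnikov for the stochastic Airy semigroup \cite{GS}.

\begin{lemma}\label{basic}
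The following hold.
\begin{enumerate}
\item[(a)] $\tau a$ has the Gamma law with parameter $2m-1$, and $\E e^{uL}\le Ce^{Cu^2m}$ for $u\ge0$.
\item[(b)] The variables $aL$, $mB$, $\|H\|^2$ and $S$ are $O(\eps)$ in $L^4(\P)$, and $\E S=(1-\alpha)\kappa_m/\tau$.
\item[(c)] For $f\ge0$, $\E[\langle f,H\rangle\mid\mathrm{shape}]\le\alpha ma\int f$ and $\E[\langle f,H\rangle^2\mid\mathrm{shape}]\le\alpha ma^2\|f\|^2$. Also $\E H\le2\alpha m^2/\tau$ pointwise.
\item[(d)] $q_{jk}e^{-C\eps_j}\le2\E\langle H_j,H_k\rangle\le q_{jk}$ for $j<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\tau a=\sum_{k<2m}\xi_k$. Moreover $L-1$ is the height of a uniform plane tree with $m$ vertices, so $\P(L\ge x)\le Ce^{-cx^2/m}$ by \cite[Thm 1.2]{ADJ}.

(b) Going around the cycle, the $m$ upward displacements sum to $a$, and so do the $m$ downward ones. Given $a$, they form two uniform points of a simplex. Their partial sums are thus $a$ times uniform order statistics, and the Dvoretzky--Kiefer--Wolfowitz inequality gives $\P(B>xa/\sqrt m\mid a)\le Ce^{-cx^2}$. The bounds follow, since $\|H\|^2\le aL$ and $U\le mB$. The area $\sum(h_k-1)$ has mean $\kappa_m$ \cite{T}. So has $\sum b_k/h_k$, because at $\alpha=1$ the expansion of $\E e^S=e^{\Phi(m)}$ has no term in $1/\tau$.

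(c) The variable $\min x$ is independent of the shape and has density at most $\alpha m$. Apply Fubini's theorem and Young's convolution inequality.

(d) The density of the difference of the two minima is at most $\alpha\mu_j\mu_k/(\mu_j+\mu_k)$. Where the cycles overlap, it is at least $e^{-\alpha\mu_j(B_j+B_k)}$ times this value. The integral of the overlap over all translations is $a_ja_k$. This gives the upper bound. The lower one follows from (b) and Jensen's inequality with weight $a_ja_k$.
\end{proof}

As the overlaps are nonnegative, \eqref{RY} and Jensen's inequality give
\begin{equation}\label{super}
\Delta(\mu\cup\nu)\ge\Delta(\mu)+\Delta(\nu),\qquad\Delta(\mu)\ge\sum_{j<k}q_{jk}e^{-C\eps_j}\ge0.
\end{equation}

\begin{lemma}\label{one}
For $m\le\tau$ we have $\log R((m))=\Phi(m)+O(1+\eps)$. If $m\ge2$, then $\Delta((m))\ge c\eps^2$.
\end{lemma}
\begin{proof}
Integrating out the $\xi_k$ gives $R=\E\prod_{k<2m}\tau/(\tau+1-h_k+\alpha b_k/h_k)$. Let $f$ be the same product at $\alpha=0$. Since $b_k+h_k\le\tau$, we have $\frac{b_k}{h_k(\tau+1-h_k)}\le\frac1\tau(\frac{b_k}{h_k}+1)$. Dyck paths form a distributive lattice, on which $f$ and $-\sum b_k/h_k$ are increasing. By the FKG inequality \cite{FKG}, increasing functions are positively correlated. Together with Jensen's inequality this yields
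\[
\E f\ge R\ge e^{-2\alpha}\,\E\big[fe^{-\frac\alpha\tau\sum b_k/h_k}\big]\ge e^{-2\alpha-\alpha\kappa_m/\tau}\,\E f.
\]
Comparing with $\alpha=1$ proves the first claim, and the second when $\eps$ is large.

Suppose that $\eps$ is bounded, and let $Z$ be the area minus its mean. Jensen's inequality in the $\xi_k$, then FKG, then Jensen's inequality again, give $e^\Delta\ge\E e^{Z/\tau}\ge1+\E Z_+^2/(2\tau^2)$. For $m\ge3$ the variable $Z$ is not constant, and $Z/m^{3/2}$ converges in law to a nondegenerate centred variable \cite{T}. So $\E Z_+^2\ge cm^3$. For $m=2$, the value $R=\tau^2/((\tau-1)(\tau+\alpha))$ gives $\Delta\ge1/(2\tau^2)$.
\end{proof}

\subsection{A random operator}
Let $\mathsf b$ be a standard Brownian motion. On $L^2(\mathbb R_+)$ define $X=KK^*$, where $K$ has kernel
\[
K(x,y)=\frac\tau2\,1_{x<y}\exp\Big(-\frac{\alpha x}2-\frac{(\tau+1)(y-x)}2+\frac{\mathsf b_y-\mathsf b_x}{\sqrt2}\Big).
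\]
This is a form of the hard edge operator of Ram\'\i rez and Rider \cite{RR}. Substituting $e^{\|F\|^2}=\E e^{\sqrt2\int Fd\mathsf b}$ in \eqref{integral}, and now writing $p_m=\operatorname{Tr}X^m$, we get
\begin{equation}\label{moments}
\E\prod_ip_{\mu_i}=R(\mu)\prod_i\beta_{\mu_i},\qquad\beta_m=\frac{\tau\,\Cat_{m-1}}{\alpha4^m}\asymp\frac\tau{m^{3/2}}.
\end{equation}
(Compare the inverse Wishart moments of \cite{M12}.) The case $n=1$ shows that $K$ is almost surely Hilbert--Schmidt. Since $X\ge0$, we have $p_{\mu_1}\cdots p_{\mu_j}\ge p_{n_j}$. With \eqref{super} and Lemma~\ref{one}, this gives for every $j$
\begin{equation}\label{merge}
\Delta(\mu)\ge\Phi(n_j)-\sum_{i\le j}\log^+\frac1{\eps_i}-C\Big(j+\frac{n_j^{3/2}}\tau\Big).
\end{equation}
The next lemma adapts the oscillation argument of \cite{RR}.

\begin{lemma}\label{rank}
If $\cN$ is the number of eigenvalues of $X$ larger than $z>0$, then $\P(\cN\ge j)\le\P(\|X\|\ge z)^j$.
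\end{lemma}
\begin{proof}
Let $t_0=0$, and let $t_i$ be the first $t$ at which the compression of $K$ to $[t_{i-1},t]$ has norm $\sqrt z$. This norm is continuous in $t$. By the strong Markov property, the compression to $[t_{i-1},\infty)$ is a translate of $e^{-\alpha t_{i-1}/2}$ times a fresh copy of $K$. Hence $\P(t_j<\infty)\le\P(\|X\|\ge z)^j$. If $t_j=\infty$, then $K$ is the sum of a block diagonal operator of norm at most $\sqrt z$ and of at most $j-1$ operators $1_{[t_{i-1},t_i)}K1_{[t_i,\infty)}$. These have rank one, so $\cN<j$.
\end{proof}

\subsection{Order of magnitude}
Define
\[
\cE=\frac1{\tau^2}\sum_{j\le k}\mu_j\mu_k^2,\qquad\gamma_j=\log(2+\eps_j^{-2}).
\]
Call an index $j$ \emph{$t$-dense} if $\mu_jn_j^2>t\gamma_j\tau^2$. Let $M_t$ be the largest $n_j$ for which $j$ is $t$-dense, and $M_t=0$ if there is no such $j$.

\begin{prop}\label{order}
For all $2\le n\le\tau$ and all $\mu\vdash n$,
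\begin{equation}\label{twosided}
c\Big(\cE+\frac{M_C^3}{\tau^2}\Big)\le\Delta(\mu)\le C\Big(\cE+\frac{M_c^3}{\tau^2}\Big).
\end{equation}
If $M_c=0$, then moreover
\begin{equation}\label{dilute}
\Delta(\mu)=\sum_{j<k}q_{jk}+O(\eps_1^{1/2}).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: lower bound.} Let $t$ be a large constant. Suppose that $j$ is $t$-dense, and put $s=n_j^3/\tau^2$. Then $s>t\log2$ and $j\gamma_j\le n_j\gamma_j/\mu_j<s/t$. So \eqref{merge} gives $\Delta\ge cs-Cs/t-C\sqrt s$, whence $\Delta\ge cM_t^3/\tau^2$.

Let $\nu$ consist of the parts after the last $t$-dense index. They satisfy $\eps_i^2\le t\gamma_i$, so $\eps_i\le C$. By \eqref{super} and Lemma~\ref{one}, $\Delta(\mu)\ge\Delta(\nu)\ge c\cE(\nu)$ unless $\nu=(1)$. In that case $\cE(\nu)\le M_t^3/\tau^2$, because $n\ge2$. Finally, $\tau^2\cE\asymp\sum_{r\ge1}(\sum_{\mu_i\ge r}\mu_i)^2$, so $\cE(\mu)\le C(\cE(\nu)+M_t^3/\tau^2)$. The lower bound in \eqref{twosided} follows.

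\smallskip
\emph{Step 2: truncation.} Put $F_j=H_1+\dots+H_j$, $A_j=\int F_j$ and $Q_j=\|F_j\|^2$. Let $Y_j$ be the exponent \eqref{RY} for the first $j$ cycles. We omit the index when $j=\ell$. Then
\begin{equation}\label{crude}
Y_j\le Q_j\le A_j\max F_j\le n_jA_j,\qquad\E e^{u\tau A_j}\le(1-u)^{-2n_j}\quad(0\le u<1).
\end{equation}
Let $Z(\theta)=\E[e^{Y+\theta Q};A\le16]$ and $\theta_*=48(\alpha+1)$. We claim that
\begin{equation}\label{trunc}
R\le Z(0)+e^{-\tau}+8e^{-\tau}Z(\theta_*).
\end{equation}
If $A>16$ and $\max F\le\tau/2$, then $Y\le\frac34\tau A-4\tau$. This event contributes at most $16^ne^{-4\tau}\le e^{-\tau}$.

Now fix an ordering of all the vertices with $\max h_k>\tau/2$. On it, the measures $e^Y\P$ and $\P'=e^{-\alpha\sum U_i}\P$ have densities $e^{-\sum r_kg_k}$ and $e^{-\sum r'_kg_k}$, up to a common constant, where $r_k'=\alpha b_k+\tau h_k$. Since $h_k\le\min(k,2n-k)$, the ratio of their masses is
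\[
\prod_k\frac{r'_k}{r_k}\le\prod_{h=1}^n\Big(\frac\tau{\tau+1-h}\Big)^2\le\Big(\frac{n^n}{n!}\Big)^2\le e^{2\tau}.
\]
Under $\P'$ conditioned on the ordering, the $g_k$ are independent exponential variables. The mean of $A=\sum h_kg_k$ is at most $2$. The mean of $Q=\sum h_k^2g_k$ is at least $\sum h_k/((\alpha+1)\tau)\ge\tau/(4\alpha+4)$, and its variance is at most its squared mean. By the Markov and Paley--Zygmund inequalities, the event $\{A\le16,\ \theta_*Q\ge3\tau\}$ has conditional probability at least $\frac9{32}-\frac18>\frac18$. Also $\P'\le e^Y\P$, because $Q\ge A$. Summing over these orderings gives the last term of \eqref{trunc}.

\smallskip
\emph{Step 3: removing one cycle.} From here on $t$ is a small constant, and $J_0$ is the last $t$-dense index (or $0$). For $j>J_0$ we have $\eps_j\le1$ and, for each fixed $\delta>0$,
\begin{equation}\label{dyadic}
\sum_{k\ge j}\eps_k^{1+\delta}\le C_\delta\sqrt{t\gamma_j}\,\eps_j^\delta.
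\end{equation}
Indeed, group the $k\ge j$ according to $2^{-r-1}<\eps_k/\eps_j\le2^{-r}$. If $i$ is the last index of a group, the sum of the $\eps_k$ over the group is at most $C\sqrt{\mu_i}\,n_i/\tau\le C\sqrt{t(\gamma_j+r+1)}$.

Fix $\theta\in\{0,\theta_*\}$. With a constant $C_1$ to be chosen, define for $j\ge J_0$
\begin{gather*}
\theta_j=\theta+C_1\sum_{k>j}\eps_k^{7/4},\qquad V_j=2\sum_{k>j}(1+\theta_k)\E H_k,\\
\Xi_j=Y_j+\theta_jQ_j+\langle F_j,V_j\rangle.
\end{gather*}
Assume for the moment that all $\theta_j\le\theta_*+1$. By Lemma~\ref{basic}(c), $\|V_j\|_\infty\le C\sum_{k>j}\mu_k^2/\tau$. This is at most $C\mu_j$ if $j\ge1$, and by \eqref{dyadic} with $\delta=1/3$ it is at most $C\sqrt{t\gamma_j\mu_j}$ if $j>J_0$.

For $j>J_0$ write $\Xi_j=Y_{j-1}+\theta_jQ_{j-1}+\langle F_{j-1},V_j\rangle+y$, where
\[
y=S_j+\theta_j\|H_j\|^2+\langle H_j,V_j\rangle+2(1+\theta_j)\langle F_{j-1},H_j\rangle.
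\]
On the event $G_j=\{\mu_jA_j^2\le\sqrt t\,\gamma_j\}$ we have
\[
y\le CA_jL_j+A_j\|V_j\|_\infty\le\bar y:=Ct^{1/4}\sqrt{\gamma_j/\mu_j}\,L_j+Ct^{3/4}\gamma_j.
\]
Therefore $e^y1_{G_j}\le1+y+y^2e^{\bar y}$ everywhere, the right side being always positive.

Let $\E_j$ denote integration over the $j$th cycle. The variable $\bar y$ depends only on its shape, and for small $t$ Lemma~\ref{basic}(a) gives $\E e^{2\bar y}\le Ce^{C\sqrt t\gamma_j}\le C\eps_j^{-1/4}$. By parts (b) and (c), $\E_j[y^2\mid\text{shape}]$ has $L^2$ norm at most $C\eps_j^2(\gamma_j+Q_{j-1})$. The Cauchy--Schwarz inequality now gives
\[
\E_j[y^2e^{\bar y}]\le C_1\eps_j^{7/4}(1+Q_{j-1}),
\]
with $C_1$ depending only on $\alpha$. This fixes $C_1$. By \eqref{dyadic}, our assumption on the $\theta_j$ then holds for small $t$. Using $1+x\le e^x$ and the definitions of $\theta_{j-1}$ and $V_{j-1}$, we obtain
\begin{equation}\label{peel}
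\E_j[e^{\Xi_j};G_j]\le\exp(\Xi_{j-1}+\E S_j+e_j),
\end{equation}
where $e_j=\theta_j\E\|H_j\|^2+\langle\E H_j,V_j\rangle+C_1\eps_j^{7/4}\ge0$.

\smallskip
\emph{Step 4: the remaining cycles.} Decompose $Z(\theta)$ according to the last $J>J_0$ for which $G_J$ fails, with $J=J_0$ if there is none. Apply \eqref{peel} for $j=\ell,\dots,J+1$. With $\Sigma_\theta=\sum_{j>J_0}e_j$, we get
\[
Z(\theta)\le e^{\sum_j\E S_j+\Sigma_\theta}\sum_{J\ge J_0}I_J.
\]
Here $I_J$ is the integral of $\exp(\Xi_J-\sum_{j\le J}\E S_j)$ over the event that $A_J\le16$ and, if $J>J_0$, that $G_J$ fails. By \eqref{crude}, this exponent is at most $Cn_J$.

If $J>J_0$, the failure of $G_J$ means that $\tau A_J>x:=t^{1/4}\tau\sqrt{\gamma_J/\mu_J}$, and $x\ge t^{-1/4}n_J$. So for small $t$ we have $I_J\le e^{Cn_J}4^{n_J}e^{-x/2}\le e^{-n_J-x/4}$. We now fix $t$. Then $x\ge c\sqrt\tau$, and $\sum_{J>J_0}I_J\le e^{-c\sqrt\tau}$.

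If $J_0=0$, then $I_{J_0}=1$. Otherwise put $s=M_t^3/\tau^2$. As in Step 1, $1\le J_0\le Cs$. By \eqref{crude}, the event $\tau A_{J_0}>C_2M_t$ contributes at most $1$ to $I_{J_0}$ if $C_2$ is large. Outside this event the exponent is at most
\[
C\frac{M_t}\tau\sum_{j\le J_0}L_j+C\cE+C\sqrt s.
\]
Lemma~\ref{basic}(a) then gives $I_{J_0}\le e^{C(s+\cE)}$.

\smallskip
\emph{Step 5: conclusion.} For $j>J_0$, \eqref{dyadic} gives
\begin{equation}\label{sums}
\theta_j-\theta\le C\eps_j^{3/4}\sqrt{\gamma_j},\qquad\sum_{k>j}q_{jk}\le C\eps_j\sqrt{\gamma_j},\qquad\sum_{k\ge j}\eps_k^{7/4}\gamma_k\le C\eps_j^{1/2}.
\end{equation}
By Lemma~\ref{basic}(b,d) it follows that $\Sigma_0\le\sum_{j<k}q_{jk}+C\min(1,\eps_1^{1/2})$. Since $\sum\eps_j\le\sqrt\tau$ and $\gamma_j\le\log(2+\tau^2)$, both $\Sigma_{\theta_*}$ and $\sum|\E S_j|$ are $O(\tau^{2/3})$. So \eqref{trunc} yields
\[
\Delta\le\Sigma_0+Ce^{-c\sqrt\tau}+C(\cE+M_t^3/\tau^2)\,1_{J_0>0},
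\]
where $e^{-c\sqrt\tau}\le C\min(\cE,\eps_1^{1/2})$. This proves the upper bound in \eqref{dilute}. The lower bound there follows from \eqref{super} and \eqref{sums}. We also get the upper bound in \eqref{twosided} when $\cE>t/2$.

If $\cE\le t/2$, then $\mu_jn_j^2\le2\tau^2\cE\le t\tau^2$ for every $j$. Steps 3 and 4 therefore apply with $J_0=0$ and every $\gamma_j$ replaced by $1$. In that case $\E e^{2\bar y}\le C$, so the exponent $7/4$ may be replaced by $2$. Since $\eps_j\eps_k^2\le Cq_{jk}$ for $j<k$, we get $\Sigma_0\le C\sum_{j<k}q_{jk}+C\sum_j\eps_j^2\le C\cE$, as required.
\end{proof}

Two consequences can be compared with \cite{N}. First, $\Delta\to0$ \emph{if and only if} $\cE\to0$, because $M_c=0$ when $\cE$ is small. For $U(\tau)$ this says exactly which entries are asymptotic to their leading term. The condition $n=o(\tau^{2/3})$ corresponds to the bound $\cE\le n^3/\tau^2$. Second,
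\begin{equation}\label{nissim}
0\le\Delta(\mu)\le C\,\frac{n^2}{\tau^2}\,(n-\ell+1)\qquad\text{for all }n\le\tau.
\end{equation}
Indeed $\cE\le\mu_1n^2/\tau^2$ and $\mu_1\le n-\ell+1$. Also $M_c\le2(n-\ell)$ unless some $c$-dense index has $\mu_j=1$, which forces $\tau\le C$. The bound of \cite{N} is
\[
\log R\le25\,\frac{n^{5/2}}{\tau^2}\,(n-\ell)+\log(n-\ell)+2,
\]
for $\alpha=1$, $n-\ell\ge4$ and $n\le10^{-4}\tau^{4/5}$. Inequality \eqref{nissim} provides the extension asked for there.

\subsection{Leading asymptotics}
Proposition~\ref{order} leaves the constants undetermined. When $n\gg\tau^{2/3}$ we can find them at the scale $n^3/\tau^2$, and they do not depend on $\alpha$.

\begin{prop}\label{leading}
Suppose that $n\le\tau$ and $s=n^3/\tau^2\to\infty$. Then, uniformly in $\mu\vdash n$,
\[
\log R(\mu)=\max_{0\le j\le\ell}\Big(\Phi(n_j)-\sum_{i\le j}\log^+\frac\tau{\mu_i^{3/2}}\Big)+o(s).
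\]
\end{prop}
\begin{proof}
Call the maximum $\Psi$. As $\sum\eps_i\le\sqrt s$, we have $\log R=\Delta+o(s)$, and at most $s^{3/4}$ parts have $\eps_i\ge s^{-1/4}$. Every other part has $\log^+(1/\eps_i)\ge\frac14\log s$, whereas $\Phi(n)\le Cs$ and $\Psi\ge0$. So a maximizing $j$ is $o(s)$, and \eqref{merge} gives the lower bound.

For the upper bound fix $\delta\in(0,1)$. If $n>\tau/(1+\delta)$, replace $\tau$ by $(1+\delta)\tau$. This does not increase $\Psi$. It multiplies $r_k$ by at most $1+\delta\tau/(n+1-h_k)$, so it decreases $\log R$ by at most $2\sum_{i\le n}\log(1+\delta\tau/i)\le4\sqrt\delta\,\tau\le32\sqrt\delta\,s$. It is therefore enough to prove that $\log R\le\Psi+\delta s+o(s)$ when $n\le\tau/(1+\delta)$. Constants may now depend on $\delta$.

\smallskip
\emph{Short parts.} Put $m_0=\lceil\tau^2/n^2\rceil$ and $\omega=\sqrt{\log s}$. Call a part short if it is at most $\omega m_0$, and long otherwise. We claim that for every partition $\nu$ of size at most $n$,
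\begin{equation}\label{short}
R(\nu)\le1+e^{o(s)}R(\text{long parts of }\nu),
\end{equation}
where $R(\emptyset)=1$. By \eqref{crude}, $Y\le\tau A/(1+\delta)$, so the event $A>C_3n/\tau$ contributes at most $1$ if $C_3$ is large. Suppose that the $j$th part $m$ is short and that $A_j\le C_3n/\tau$. Then
\[
Y_j-Y_{j-1}\le y:=a_jL_j+2\langle F_{j-1},H_j\rangle\le\bar y:=2C_3nL_j/\tau.
\]
By Lemma~\ref{basic}, integrating out this cycle costs a factor at most
\[
1+\E_j[ye^{\bar y}]\le1+Ce^{C\omega}\big(m^{3/2}/\tau+m^2n/\tau^2\big).
\]
The product over the short parts is at most $\exp(C\omega e^{C\omega})=e^{o(s)}$, which proves \eqref{short}.

\smallskip
\emph{Long parts.} We may now delete the short parts of $\mu$, keeping the values of $n$ and $s$. Then $\ell m_0\le n/\omega$ and $\ell\le s/\omega$. Since $\beta_m\le Cs$ for $m\ge m_0$, Lemma~\ref{one} and \eqref{moments} give
\begin{equation}\label{norm}
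\log\E\|X\|^m\le\Phi(m)+O(\sqrt s)\qquad\text{for }m_0\le m\le\min(2n,\tau).
\end{equation}
Let $\cN$ be the number of eigenvalues of $X$ above $z=e^{\delta s/n}$. Markov's inequality, with $m=\lceil\eta n\rceil$ and $\eta$ a small constant, gives $\P(\|X\|\ge z)\le e^{C\eta^3s-\eta\delta s+o(s)}\le e^{-cs}$. By Lemma~\ref{rank}, $\E\cN^k\le1$ for large $s$ whenever $k=o(s)$.

Insert $p_m\le\cN\|X\|^m+z^mp_{m_0}$ into \eqref{moments} and expand. There are $2^\ell=e^{o(s)}$ terms, indexed by the set $I$ of parts for which the first summand is chosen. The powers of $z$ contribute at most $e^{\delta s}$. Put $n_I=\sum_{i\in I}\mu_i$, $k=\ell-|I|$ and $q=\lceil\sqrt\omega\rceil$. H\"older's inequality with exponents $q$, $q$, $q/(q-2)$ gives
\[
\E\big[\cN^{|I|}\,p_{m_0}^k\,\|X\|^{n_I}\big]\le\beta_{m_0}^k\,e^{\Phi(n_I)+o(s)}.
\]
For the first factor we used $q\ell=o(s)$. For the second we used \eqref{moments} and \eqref{short}, with $qk$ parts equal to $m_0$. For the third, if $I\ne\emptyset$, we used \eqref{norm} with $m=\lceil n_Iq/(q-2)\rceil=n_I+o(n)$; the increments of $\Phi$ are $O(s/n)$ in this range.

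It remains to divide by $\prod\beta_{\mu_i}$. For $i\notin I$ we have $\log(\beta_{m_0}/\beta_{\mu_i})\le C+\frac32\log(\mu_i/m_0)=o(\mu_i/m_0)$, and these terms sum to $o(s)$. For $i\in I$ we have $-\log\beta_{\mu_i}\le C+\eps_i-\log^+(1/\eps_i)$. Hence
\[
\log R\le\max_I\Big(\Phi(n_I)-\sum_{i\in I}\log^+\frac1{\eps_i}\Big)+\delta s+o(s).
\]
Replacing a part in $I$ by a larger one does not decrease the bracket. So the maximum is attained at an initial segment, and is at most $\Psi$.
\end{proof}

In particular $\max_\mu\log R(\mu)\sim\Phi(n)$ for $\tau^{2/3}\ll n\le\tau$. Thus the full cycle, which suggested the conjecture of \cite{CM17}, gives the optimal uniform bound, constant included, up to the end of the invertible range. If all the parts equal $m$ and $n=o(\tau)$, then
\[
\log R=\max\Big(0,\ \frac{n^3}{3\tau^2}-\frac nm\log^+\frac\tau{m^{3/2}}\Big)+o\Big(\frac{n^3}{\tau^2}\Big).
\]
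For $m=o(\tau^{2/3})$ there is thus a transition at $mn^2=3\tau^2\log(\tau/m^{3/2})$, and the hypothesis of \eqref{dilute} is optimal up to the value of $c$. We make no claim about the size of the entries when $\tau<n$, where Propositions~\ref{uprop} and~\ref{oprop} still hold but the Weingarten matrix is not unique.

\begin{thebibliography}{99}
\bibitem{ADJ} L.~Addario-Berry, L.~Devroye and S.~Janson, \emph{Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees}, Ann. Probab. 41 (2013), arXiv:1011.4121.
\bibitem{BF} T.~Baker and P.~Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. 95 (1998).
\bibitem{C} B.~Collins, \emph{Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability}, Int. Math. Res. Not. (2003).
\bibitem{CM09} B.~Collins and S.~Matsumoto, \emph{On some properties of orthogonal Weingarten functions}, J. Math. Phys. 50 (2009), arXiv:0903.5143.
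\bibitem{CM17} B.~Collins and S.~Matsumoto, \emph{Weingarten calculus via orthogonality relations: new applications}, ALEA 14 (2017), arXiv:1701.04493.
\bibitem{CM26} B.~Collins and S.~Matsumoto, \emph{Weingarten calculus with virtual isometries}, SIGMA (2026), paper 077, arXiv:2510.21186.
\bibitem{CS} B.~Collins and P.~\'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006).
\bibitem{DX} C.~Dunkl and Y.~Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.
\bibitem{F} V.~F\'eray, \emph{On complete functions in Jucys--Murphy elements}, Ann. Comb. 16 (2012).
\bibitem{FKG} C.~Fortuin, P.~Kasteleyn and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971).
\bibitem{GS} V.~Gorin and M.~Shkolnikov, \emph{Stochastic Airy semigroup through tridiagonal matrices}, Ann. Probab. 46 (2018).
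\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MY} M.~Maslouhi and E.~H.~Youssfi, \emph{The Dunkl intertwining operator}, J. Funct. Anal. 256 (2009).
\bibitem{M11} S.~Matsumoto, \emph{Jucys--Murphy elements, orthogonal matrix integrals, and Jack measures}, Ramanujan J. 26 (2011).
\bibitem{M12} S.~Matsumoto, \emph{General moments of the inverse real Wishart distribution and orthogonal Weingarten functions}, J. Theoret. Probab. 25 (2012), arXiv:1004.4717.
\bibitem{MN} S.~Matsumoto and J.~Novak, \emph{Jucys--Murphy elements and unitary matrix integrals}, Int. Math. Res. Not. (2013).
\bibitem{N} R.~Nissim, \emph{Sharp estimates for large $N$ Weingarten functions}, arXiv:2502.15892.
\bibitem{RR} J.~Ram\'\i rez and B.~Rider, \emph{Diffusion at the random matrix hard edge}, Comm. Math. Phys. 288 (2009).
\bibitem{RV} M.~R\"osler and M.~Voit, \emph{A limit relation for Dunkl--Bessel functions of type A and B}, SIGMA 4 (2008), paper 083, arXiv:0812.0739.
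\bibitem{T} L.~Tak\'acs, \emph{A Bernoulli excursion and its various applications}, Adv. Appl. Probab. 23 (1991).
\bibitem{ZJ} P.~Zinn-Justin, \emph{Jucys--Murphy elements and Weingarten matrices}, Lett. Math. Phys. 91 (2010), arXiv:0907.2719.
\end{thebibliography}
\end{document}
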